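\documentclass[runningheads,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{cite}
\let\doendproof\endproof\renewcommand\endproof{~\hfill$\qed$\doendproof}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vW}{v_\mathrm{W}}
\newcommand{\vS}{v_\mathrm{S}}
\newcommand{\vE}{v_\mathrm{E}}
\newcommand{\vN}{v_\mathrm{N}}
\newcommand{\tW}{t_\mathrm{W}}
\newcommand{\tS}{t_\mathrm{S}}
\newcommand{\tE}{t_\mathrm{E}}
\newcommand{\tN}{t_\mathrm{N}}
\newcommand{\NE}{\mathit{NE}}
\newcommand{\NW}{\mathit{NW}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\SE}{\mathit{SE}}
\newcommand{\lL}{\mathsf{L}}
\newcommand{\lR}{\mathsf{R}}
\newcommand{\restate}[2]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.} {\itshape #2}\par\medskip}

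\title{Extending Partial Representations of Rectangular Duals with Free Contact Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Extending Rectangular Duals with Free Contact Orientations}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A rectangular dual represents the vertices of a graph by rectangles that tile a box, and its edges by the contacts between them. In the partial representation extension problem, some of the rectangles are prescribed and the others have to be found. Chaplick, Kindermann, Klawitter, Rutter, and Wolff solved this problem in linear time, provided that the input also specifies the orientation of every contact. They asked what happens without this information.

We answer their question. The problem can be decided in $f(h)\cdot n^2$ time, where $n$ is the number of vertices, $h$ is the number of prescribed rectangles, and $f$ is a computable function. The algorithm rests on a characterization of the extendable instances by systems of $\Oh(h^2)$ undirected paths. If $h$ is unbounded, the problem is NP-complete, even when the contacts of unknown orientation form a matching. As a by-product, the simultaneous representation problem for rectangular duals is fixed-parameter tractable in the number of shared vertices.
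\end{abstract}

\section{Introduction}

In a \emph{contact representation} of a graph, the vertices are geometric objects with pairwise disjoint interiors, and the edges correspond to the pairs of objects that touch. For every kind of geometric representation one can pose the \emph{partial representation extension problem}: given the objects of some vertices, find objects for the remaining ones. This problem is solvable in polynomial time for interval graphs~\cite{KKOSV17} and circle graphs~\cite{CFK19}, but it is NP-hard for contacts of segments~\cite{CDKMS14} and for bar-visibility representations~\cite{CGGKL18}. In the related \emph{simultaneous representation problem}, several graphs have to be represented such that a vertex occurring in more than one of them always receives the same object.

\paragraph{Rectangular duals.}
All our rectangles are closed and axis-parallel and have nonempty interior. A \emph{rectangular dual} $\R$ of a graph $G$ is a contact representation by rectangles that tile a rectangle and of which no four have a common point. We follow the usual convention that $G$ has four \emph{outer} vertices $\vW,\vS,\vE,\vN$ whose rectangles form a \emph{frame}. This means that the rectangles of the other, \emph{inner}, vertices tile a box $B$ whose left, bottom, right, and top sides are covered by $\R(\vW)$, $\R(\vS)$, $\R(\vE)$, and $\R(\vN)$, respectively. The graphs with such a representation are the \emph{properly-triangulated planar (PTP)} graphs~\cite{KK85}. These are the simple plane graphs with outer cycle $\vW\vS\vE\vN$ and at least one inner vertex in which every inner face is a triangle and every triangle bounds a face. In particular, the outer cycle has no chord. Kant and He~\cite{KH97} construct a rectangular dual of any PTP graph in linear time.

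We call the tiling of $B$ a \emph{layout} of $G$ in $B$. Any frame around $B$ completes a layout to a rectangular dual. A \emph{reparametrization} applies an increasing, piecewise linear bijection to the x-coordinates or to the y-coordinates. It maps layouts to layouts.

\paragraph{Regular edge labelings.}
Two touching rectangles of a rectangular dual lie either side by side or on top of each other. Recording, for each inner edge, which case occurs and which rectangle comes first yields a \emph{regular edge labeling (REL)}~\cite{KH97}. The RELs of a PTP graph form a distributive lattice~\cite{Fus09}, which can have exponential size. Eppstein et al.~\cite{EMSV12} used this lattice to complete a partially specified REL in polynomial time. Their constraints concern orientations, not positions.

\paragraph{Partial rectangular duals.}
A \emph{partial rectangular dual} $\P$ of a PTP graph $G$ is a contact representation by rectangles of an induced subgraph $G[U]$. The vertices in $U$ and their rectangles are \emph{fixed}. An \emph{extension} of $\P$ is a rectangular dual of $G$ that agrees with $\P$ on $U$. Throughout, $n$ is the number of vertices of $G$ and $h=|U|$. Coordinates are rational, and in our running times an operation on coordinates counts as one step.

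Chaplick, Kindermann, Klawitter, Rutter, and Wolff~\cite{CKKRW21} showed that one can decide in linear time whether $\P$ has an extension \emph{with a given REL}. The subsequent journal article with Felsner~\cite{CFKKRW22} gives simple algorithms for this problem and for simultaneous representation, again for given RELs. The problem without a REL was left open in~\cite{CKKRW21}. The approach suggested there is to try all RELs that are consistent with $\P$, which takes exponential time. We are not aware of a hardness result, nor of a polynomial-time algorithm for constant~$h$.

\paragraph{Contribution and outline.}
We remove the assumption that a REL is given. In Section~\ref{sec:nets}, we determine which vertices can occupy the nodes of a grid that is laid over a layout. The answer is a system of paths that we call a \emph{net}. Nets are inspired by the boundary path sets of~\cite{CKKRW21}. Those consist of directed paths of the given REL, whereas a net is defined in the unlabeled graph, by disjointness conditions alone. In Section~\ref{sec:char}, we use nets to characterize the partial rectangular duals that have an extension. In Section~\ref{sec:algo}, we find a suitable net with a theorem of Golovach, Stamoulis, and Thilikos~\cite{GST23} on disjoint paths. This gives our first main result, and an analogous one for simultaneous representations.

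\newcommand{\thmfpt}{There is a computable function $f$ such that the partial representation extension problem for rectangular duals, with no REL given, can be decided in $f(h)\cdot n^2$ time. If an extension exists, one can be constructed in $f(h)\cdot n^2\log n$ time.}
\begin{theorem}\label{thm:fpt}
\thmfpt
\end{theorem}

The function $f$ that we obtain grows very fast. In Section~\ref{sec:hard}, we show that it cannot be a polynomial unless $\mathrm{P}=\mathrm{NP}$.

\newcommand{\thmhard}{The partial representation extension problem for rectangular duals, with no REL given, is NP-complete. It remains NP-complete if the labels of all inner edges outside a matching are given.}
\begin{theorem}\label{thm:hard}
\thmhard
\end{theorem}

\section{Nets}\label{sec:nets}

In this section, we describe the traces that horizontal and vertical lines leave in a PTP graph $G$, and we show how to recover a layout from such traces.

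A \emph{vertical path} is a path from $\vS$ to $\vN$ that avoids $\vW$ and $\vE$. It cuts the disk bounded by the outer cycle into two parts. Each vertex not on the path is thus \emph{left} of it (on the side of $\vW$) or \emph{right} of it, and no edge joins the two sides. \emph{Horizontal paths}, which lead from $\vW$ to $\vE$, and the terms \emph{below} and \emph{above} are defined in the same way.

For $p,q\ge0$, a \emph{$(p,q)$-net} consists of vertical paths $V_1,\dots,V_p$ and horizontal paths $H_1,\dots,H_q$ such that, for all $i$ and $j$:
\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item\label{N1} $V_i$ and $H_j$ have exactly one common vertex $c_{i,j}$.
\item\label{N2} $V_i$ visits $c_{i,1},\dots,c_{i,q}$ in this order, and $H_j$ visits $c_{1,j},\dots,c_{p,j}$ in this order. Consecutive vertices in these lists may be equal.
\end{enumerate}
We call $c=(c_{i,j})$ the \emph{matrix} of the net. Two paths of the same direction may overlap, cross, or coincide. The following observation, as well as its counterpart with the directions exchanged, is immediate from~\ref{N1}.
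\begin{equation}\label{eq:sides}
\text{The vertices of $V_i$ before $c_{i,j}$ are below $H_j$; those after $c_{i,j}$ are above $H_j$.}
\end{equation}

Put $c_{i,0}=\vS$ and $c_{i,q+1}=\vN$. For $0\le j\le q$, the subpath of $V_i$ from $c_{i,j}$ to $c_{i,j+1}$ is a \emph{vertical link of level $j$}. Horizontal links are defined symmetrically. A net is \emph{tidy} if it has the following properties.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} All its paths are induced paths of $G$.
\item\label{T2} Any two links of the same direction and level are disjoint or intersect in a common subpath.
\item\label{T3} For $i<k$, no vertex of $V_k$ is left of $V_i$. For $j<l$, no vertex of $H_l$ is below $H_j$.
\end{enumerate}

\begin{lemma}\label{lem:tidy}
Every net can be turned into a tidy net with the same matrix. This takes $\Oh(n^2)$ time per link.
\end{lemma}
\begin{proof}
Number the edges of $G$ by $1,2,\dots$ and give the $k$-th edge the weight $1+2^{-k}$. Then different edge sets have different weights, and a set with fewer edges is lighter. For $0\le j\le q$, let $Z_j$ be the set of inner vertices that are above all of $H_1,\dots,H_j$ and below all of $H_{j+1},\dots,H_q$. These sets are pairwise disjoint and avoid the horizontal paths. By~\eqref{eq:sides} and~\ref{N2}, the internal vertices of a vertical link of level $j$ belong to $Z_j$.

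Replace every vertical link of level $j$ by the lightest path that has the same ends and all internal vertices in $Z_j$. This path is found by a breadth-first search with $\Oh(n)$ operations on $\Oh(n)$-bit weights. By the properties of the sets $Z_j$, we obtain a net with the same matrix. We check that its vertical paths satisfy \ref{T1}--\ref{T3}.

Suppose that $yz$ is a chord of $V_i$. By~\eqref{eq:sides}, no $c_{i,j}$ lies strictly between $y$ and $z$ on $V_i$. Hence $y$ and $z$ lie on a common link, and the chord would make this link lighter. This proves~\ref{T1}.

If $y$ and $z$ lie on a vertical link of level $j$, then the subpath between them is the lightest $y$--$z$ path with internal vertices in $Z_j$; otherwise the link could be made lighter. Since that path is unique, \ref{T2} follows.

For~\ref{T3}, let $i<k$ and suppose that the link $\Lambda$ of $V_k$ of level $j$ contains a vertex $w$ left of $V_i$. By~\ref{N2} and the counterpart of~\eqref{eq:sides}, neither end of $\Lambda$ is left of $V_i$. So $\Lambda$ meets $V_i$ in a vertex $y$ before $w$ and in a vertex $z$ after $w$. As vertices of $\Lambda$, they are not below $H_j$ (if $j\ge1$) and not above $H_{j+1}$ (if $j<q$). By~\eqref{eq:sides}, both lie on the link of $V_i$ of level $j$. Now~\ref{T2} puts $w$ on $V_i$, a contradiction.

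Finally, treat the horizontal links in the same way. This changes neither the vertical paths nor the matrix.
\end{proof}

In a layout, a line \emph{stabs} a path of $G$ if it passes through the interiors of the rectangles of all internal vertices of the path and meets no other rectangle. The next lemma shows that every tidy net arises from stabbing lines. Its proof cuts $G$ along an induced path and glues layouts of the two parts. This device goes back to the early existence proofs for rectangular duals; see~\cite{KK85}. Here we additionally keep track of the paths that cross the cut.

\begin{lemma}\label{lem:realize}
Consider a $(p,q)$-net of a PTP graph $G$ that satisfies \ref{T1} and~\ref{T3}. Let $B$ be a box, and let $x_1<\dots<x_p$ and $y_1<\dots<y_q$ lie in the interior of its x-range and y-range, respectively. Then $G$ has a layout $\R$ in $B$ in which each line $x=x_i$ stabs $V_i$ and each line $y=y_j$ stabs $H_j$. In particular, $(x_i,y_j)$ lies in the interior of $\R(c_{i,j})$.
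\end{lemma}
\begin{proof}
We use induction on $p+q$. For $p=q=0$, any layout will do. Otherwise we may assume by symmetry that $p\ge1$. Write $V_1=(\vS,w_1,\dots,w_k,\vN)$, and note that $k\ge1$.

Let $G^+$ arise from $G$ by deleting the inner vertices left of $V_1$ and making $\vW$ adjacent to $w_1,\dots,w_k$. Since $V_1$ is induced, the part of $G^+$ left of $V_1$ is a fan, and every triangle through $\vW$ is a face of this fan. Every other triangle of $G^+$ bounds a face of $G$ right of $V_1$. Hence $G^+$ is a PTP graph.

Let $H_j^+$ consist of $\vW$ followed by the part of $H_j$ from $c_{1,j}$ to $\vE$. This is an induced path of $G^+$ because $H_j$ is induced and meets $V_1$ only in $c_{1,j}$. By~\ref{T3}, the paths $V_2,\dots,V_p$ lie in $G^+$. Together with $H_1^+,\dots,H_q^+$ they form a $(p-1,q)$-net of $G^+$ that satisfies~\ref{T1}. It also satisfies~\ref{T3}, since the vertical paths are unchanged and since $H_j^+$ and $H_j$ divide the part of the disk right of $V_1$ in the same way.

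Symmetrically, let $G^-$ arise by deleting the inner vertices right of $V_1$ and making $\vE$ adjacent to $w_1,\dots,w_k$. The parts of the paths $H_j$ from $\vW$ to $c_{1,j}$, each followed by $\vE$, form a $(0,q)$-net of $G^-$ with \ref{T1} and~\ref{T3}. By induction, we get layouts $\R^-$ of $G^-$ and $\R^+$ of $G^+$ in the parts of $B$ left and right of the line $x=x_1$, respectively.

In both layouts, the rectangles along this line are those of $w_1,\dots,w_k$. They appear in this order from bottom to top, because the lowest one belongs to a neighbor of $\vS$, successive ones touch, and $V_1$ is induced. Let $s_1^-<\dots<s_{k-1}^-$ and $s_1^+<\dots<s_{k-1}^+$ be the heights at which successive rectangles meet in $\R^-$ and $\R^+$, respectively. The line $y=y_j$ passes through the interiors of $\R^-(c_{1,j})$ and $\R^+(c_{1,j})$, so $y_j$ has the same position relative to both sequences. Hence there is a vertical reparametrization of $\R^+$ that fixes the bottom and top of $B$ and all $y_j$ and that maps each $s_l^+$ to $s_l^-$. We apply it and then merge, for each $l$, the two rectangles of $w_l$.

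The result is a tiling of $B$ by rectangles, and a point on the line $x=x_1$ lies in at most two of them. Its contacts, including those with the sides of $B$, are the contacts of its two halves. As no edge of $G$ joins the two sides of $V_1$, it is a layout of $G$. The line $x=x_1$ stabs $V_1$ by construction, and the other lines stab their paths by induction.
\end{proof}

The recursion in this proof calls the algorithm of Kant and He $(p+1)(q+1)$ times. For fixed $p$ and $q$, it takes linear time.

\section{Characterization}\label{sec:char}

In this section, we show that the existence of an extension is witnessed by a net whose number of paths depends only on $h$. We assume here that the four outer vertices are fixed, that their rectangles form a frame around a box $B$, and that all other fixed rectangles lie in $B$. We call such a partial rectangular dual \emph{framed}.

The idea is to enclose each side of a fixed rectangle between two lines of a grid, to apply Lemma~\ref{lem:realize}, and then to push the side into its exact position. The difficulty is that several fixed sides may have the same coordinate. Placing them between the same two grid lines does not guarantee that they can be aligned, and in an extension they may be joined by a segment along which arbitrarily many rectangles end. We need a certificate of bounded size for such alignments.

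Let $X$ be the set of x-coordinates of the vertical sides of $B$ and of the fixed rectangles in $B$. Let $Y$ be the corresponding set of y-coordinates. Then $|X|,|Y|\le2h$. A \emph{guide line} is a line $x=a$ with $a\in X$, or a line $y=b$ with $b\in Y$, that meets the interior of $B$. Inside $B$, the guide lines cut each other into open segments, which we call \emph{stretches}. A vertical stretch thus has the form $\{a\}\times(b,b')$, where $b$ and $b'$ are consecutive in $Y$.

Let $m=6h+2$. A \emph{grid} for $\P$ has $m$ vertical lines strictly between any two consecutive elements of $X$, and $m$ horizontal lines strictly between any two consecutive elements of $Y$. In total, it has
\[
p=m(|X|-1)\quad\text{vertical and}\quad q=m(|Y|-1)\quad\text{horizontal lines.}
\]
Their crossings are the \emph{nodes}. A \emph{grid edge} joins two consecutive nodes of a grid line, and a \emph{cell} is a rectangle bounded by four grid edges. We view the matrix $c$ of a $(p,q)$-net as a labeling of the nodes by inner vertices. A grid edge is \emph{whole} if its ends have the same label, and \emph{split} otherwise. The matrix is \emph{compatible} with $\P$ if the following conditions hold.
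\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{C1} For each fixed inner vertex $u$, the nodes labeled $u$ are exactly the nodes in $\P(u)$.
\item\label{C2} If a grid edge crosses a guide line, then the labels of its ends are equal or adjacent in $G$.
\item\label{C3} Every cell in which two guide lines cross has a whole side.
\item\label{C4} For every stretch, one of the $m$ grid edges that cross it is whole, or each of the $m-1$ cells between these grid edges has a whole side.
\end{enumerate}
These conditions depend on the order of the coordinates in $\P$, but not on the exact positions of the grid lines.

To see that they are necessary, we first simplify a given extension. A stretch is \emph{pierced} if it meets the interior of a rectangle. If a vertical stretch is not pierced, we walk along it from bottom to top. We write $\lL$ whenever the rectangle on our left changes, and $\lR$ whenever the rectangle on our right changes. The two never change at the same height, since no four rectangles share a point. An \emph{alternation} is a pair of consecutive letters that differ. For horizontal stretches, the definitions are symmetric. A stretch is \emph{tame} if it is pierced or has at most three alternations.

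\begin{lemma}\label{lem:tame}
If a framed partial rectangular dual has an extension, then it has one in which every stretch is tame.
\end{lemma}
\begin{proof}
Suppose that, in some extension, the stretch $\sigma=\{a\}\times(b,b')$ is not tame. Then no rectangle that meets the strip $b<y<b'$ has points on both sides of the line $x=a$. The first and the fourth alternation of $\sigma$ have opposite types and no common letter. Up to a reflection, they consist of letters $\lL,\lR$ at heights $s_1<s_2$ and letters $\lR,\lL$ at heights $s_3<s_4$, where $s_2<s_3$.

No letter lies strictly between $s_1$ and $s_2$ or strictly between $s_3$ and $s_4$. Hence there is a vertical reparametrization that maps $s_2$ to $s_1$ and $s_3$ to $s_4$, fixes the heights of all other letters $\lR$, and is the identity outside a closed subinterval of $(b,b')$. Apply it to the rectangles in the half-plane $x\ge a$. We still have a tiling of $B$. The only change in its contacts is that those along $\{a\}\times[s_1,s_2]$ and $\{a\}\times[s_3,s_4]$ have shrunk to the points $(a,s_1)$ and $(a,s_4)$. At each of these two points, four rectangles now meet.

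Seen from either side, the segment $\{a\}\times[s_1,s_4]$ is now a union of entire sides of rectangles. Move all these sides to $x=a+\delta$, where $\delta>0$ is so small that $(a,a+\delta]$ contains no x-coordinate of the tiling. At $(a,s_1)$, this creates a horizontal contact between the upper left and the lower right rectangle and separates the other diagonal pair. At $(a,s_4)$, it does the same for the lower left and the upper right rectangle. These are precisely the two contacts that had shrunk. So we again have a layout of $G$.

All rectangles that have changed have a horizontal side at a height in $(b,b')$, so none of them is fixed. The stretch $\sigma$ is now pierced. Near any other vertical stretch, the tiling has at most been reparametrized, and near the horizontal guide lines it has not changed at all. Hence the number of stretches that are not tame has decreased. The same argument applies to horizontal stretches, and the lemma follows by iteration.
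\end{proof}

\begin{theorem}\label{thm:char}
Let $\P$ be a framed partial rectangular dual of a PTP graph $G$, and let $p,q\in\Oh(h^2)$ be as above. Then $\P$ has an extension if and only if $G$ has a $(p,q)$-net whose matrix is compatible with $\P$.
\end{theorem}
\begin{proof}
Let $\R$ be an extension as in Lemma~\ref{lem:tame}. We choose a grid whose lines contain no side of a rectangle of $\R$. Let $b<b'$ be consecutive in $Y$. For each pierced stretch $\{a\}\times(b,b')$, take a horizontal line that crosses it in an interior point of a rectangle. For each other stretch $\{a\}\times(b,b')$, take a horizontal line between the two letters of each alternation. These are at most $3|X|\le m-2$ lines. Add lines until there are $m$, in such a way that no y-coordinate of $\R$ lies strictly between $b$ and the lowest line or strictly between the highest line and $b'$. Choose the vertical grid lines symmetrically.

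The paths stabbed by the grid lines form a net, because a rectangle that meets a vertical and a horizontal line contains their crossing. Each node is labeled by the vertex whose rectangle contains it, so \ref{C1} holds. If a grid edge crosses a guide line in a point $z$, then, by the choice of the grid lines next to the guide line, the rectangles of both labels contain $z$. This gives~\ref{C2}. Likewise, if two guide lines cross in a cell, then the rectangles of all four corner labels contain the crossing. So two corners lie in the same rectangle. If these corners are opposite, all four lie in it. This gives~\ref{C3}.

For~\ref{C4}, consider a vertical stretch. If it is pierced, then one of the grid edges crosses it in an interior point of a rectangle and is therefore whole. Otherwise, the letters $\lL$ and $\lR$ do not both occur between two consecutive grid edges. If $\lL$ is missing, the left side of the cell between them is whole; if $\lR$ is missing, its right side is whole. Horizontal stretches are symmetric.

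\smallskip
For the converse, take a net with a compatible matrix and any grid for $\P$. By Lemmas~\ref{lem:tidy} and~\ref{lem:realize}, there is a layout $\R$ of $G$ in $B$ such that
\begin{equation}\label{eq:nodes}
\text{every node lies in the interior of the rectangle of its label.}
\end{equation}
We adjust $\R$ at one guide line after the other and maintain~\eqref{eq:nodes}.

Let $x=a$ be a guide line, let $x_i<a<x_{i+1}$ be the neighboring grid lines, and call the part of $B$ between them the \emph{column}. Consider the $q$ grid edges that cross the column. A whole edge lies in the interior of one rectangle. For a split edge $e$, the rectangles of its two labels touch by~\ref{C2}, and their y-ranges overlap around $e$. Hence they have a vertical contact, at some x-coordinate $d(e)\in(x_i,x_{i+1})$. If the bottom side $e$ and the top side $e'$ of a cell in the column are split and the cell has a whole side, then $d(e)=d(e')$. Indeed, both values are given by the same side of the rectangle that contains the whole side.

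The whole edges cut the column into \emph{pieces}. Call a grid edge a \emph{key edge} if it is the first or the last one that crosses some stretch. We claim that all split key edges in one piece have the same value $d$. It suffices to compare two consecutive ones, $e$ and $e'$. If they cross different stretches, they are opposite sides of a cell in which two guide lines cross, and~\ref{C3} gives $d(e)=d(e')$. Otherwise, they are the first and the last edge of one stretch. As they lie in the same piece, no whole edge crosses this stretch. By~\ref{C4}, every cell between $e$ and $e'$ has a whole side, and again $d(e)=d(e')$.

In each piece that contains a split key edge, apply a reparametrization of $[x_i,x_{i+1}]$ that maps the common value $d$ to $a$. A rectangle whose x-range contains $[x_i,x_{i+1}]$ is mapped to itself. Any other rectangle avoids the whole edges of the column, so it meets at most one piece and is mapped to a rectangle. The combined map is a bijection of $B$, and it is discontinuous only along whole edges, which lie in the interiors of rectangles. Therefore it preserves all contacts, and we obtain a layout that satisfies~\eqref{eq:nodes}. Now $d(e)=a$ for every split key edge $e$ of the column.

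This step changes no y-coordinate and no x-coordinate outside the column. We can thus perform it for all vertical and, symmetrically, all horizontal guide lines without undoing earlier steps.

It remains to show that $\R(u)=\P(u)$ for each fixed inner vertex $u$. Let $(a,b)$ be the lower left corner of $\P(u)$. If $\P(u)$ touches the left side of $B$, then $u$ is adjacent to $\vW$, so $\R(u)$ touches this side too. Otherwise, $x=a$ is a guide line. Let $e$ be the first grid edge that crosses the vertical stretch starting at $(a,b)$. By~\ref{C1}, its right end has label $u$ and its left end does not. So $e$ is a split key edge, and the left side of $\R(u)$ lies at $d(e)=a$. The other three sides are symmetric.
\end{proof}

\section{Quadratic-Time Algorithm}\label{sec:algo}

We now show how to find a net with a compatible matrix. The paths of a net can be long and can overlap, but in a tidy net they branch only at few vertices. This lets us describe the net by a bounded number of disjoint paths.

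\emph{Disjoint-paths logic}, introduced by Schirrmacher, Siebertz, and Vigny~\cite{SSV23}, is first-order logic on vertex-colored graphs with additional atomic formulas $\mathsf{dp}(y_1,z_1,\dots,y_k,z_k)$. Such a formula states that there are $k$ pairwise vertex-disjoint paths, the $i$-th of which joins $y_i$ and $z_i$. We use the following result for planar graphs; it holds for every proper minor-closed class.

\begin{theorem}[Golovach, Stamoulis, and Thilikos~\cite{GST23}]\label{thm:gst}
There is a computable function $g$ such that, given a sentence $\varphi$ of disjoint-paths logic and a vertex-colored planar graph with $n$ vertices, one can decide in $g(|\varphi|)\cdot n^2$ time whether the graph satisfies $\varphi$.
\end{theorem}

We give each fixed vertex of $G$ a color of its own.

\begin{lemma}\label{lem:formula}
Given a framed partial rectangular dual $\P$ of $G$, one can compute a sentence $\varphi$ of disjoint-paths logic that holds in $G$ if and only if $\P$ has an extension. The length of $\varphi$ and the time to compute it are bounded by a computable function of $h$.
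\end{lemma}
\begin{proof}
Let $r=4+pq+(q+1)p^2+(p+1)q^2$. A \emph{pattern} is a loopless multigraph $M$ with at most $r$ vertices and at most $(p+q)r$ edges, together with four vertices named $\vW,\vS,\vE,\vN$ and with $p$ vertical and $q$ horizontal paths that satisfy \ref{N1} and~\ref{N2}. A \emph{model} of the pattern is a subdivision of $M$ in $G$ in which the four named vertices are mapped to the corresponding outer vertices. A vertical and a horizontal path of $M$ share one vertex and hence no edge. Therefore every model yields a net of $G$, and the matrix of this net consists of branch vertices.

Conversely, we claim that every tidy net arises from a model of a pattern. Let $K$ be the union of its paths. Let $T$ consist of the outer vertices, the entries of the matrix, and the ends of the common subpaths in~\ref{T2}. Then $|T|\le r$. A vertex $z$ of $K$ outside $T$ is an internal vertex of every link that contains it. All these links have the same direction by~\ref{N1} and the same level by~\eqref{eq:sides}. By~\ref{T2} and since $z\notin T$, they all use the same two edges at $z$. So $z$ has degree~2 in $K$. Suppressing all such vertices gives a multigraph with vertex set $T$ that is the union of $p+q$ paths. This proves the claim.

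By Lemma~\ref{lem:tidy} and Theorem~\ref{thm:char}, $\P$ has an extension if and only if some pattern has a model with a compatible matrix. We let $\varphi$ be a disjunction over all patterns and over all choices of the edges of $M$ that remain unsubdivided (at most one from each class of parallel edges). Each term of the disjunction quantifies existentially over the branch vertices and, for every subdivided edge, over its first and last subdivision vertex, which may be equal. It demands the appropriate adjacencies among these vertices. A single $\mathsf{dp}$ formula then asks for pairwise disjoint paths, namely a trivial path at each branch vertex and, for every subdivided edge, a path from its first to its last subdivision vertex. The outer vertices are identified by their colors. Finally, \ref{C1}--\ref{C4} are Boolean combinations of equalities, adjacencies, and colors of branch vertices.
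\end{proof}

We can now prove our first main result.

\restate{thm:fpt}{\thmfpt}
\begin{proof}
A reparametrization that fixes the coordinates of $\P$ maps extensions to extensions. So, if some outer rectangles are not fixed, it suffices to try all ways of inserting their at most 16 coordinates into the sorted lists of the coordinates of $\P$, with ties allowed. We keep those choices that give a framed partial rectangular dual. This leaves $(h+2)^{\Oh(1)}$ framed instances with at most $h+4$ fixed vertices each. We decide them with Lemma~\ref{lem:formula} and Theorem~\ref{thm:gst}.

For a yes-instance, we find a true term of $\varphi$ and determine the values of its variables one after the other. For each variable, we introduce a new color that marks its admissible values, and we repeatedly halve this color class. This takes $\Oh(\log n)$ applications of Theorem~\ref{thm:gst} per variable. Once the terminals are known, the disjoint paths can be computed in quadratic time for fixed $h$~\cite{KKR12}. We now have a net with a compatible matrix. The constructions in Lemma~\ref{lem:tidy}, Lemma~\ref{lem:realize}, and the second half of the proof of Theorem~\ref{thm:char} turn it into an extension, again in quadratic time for fixed $h$.
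\end{proof}

The algorithm carries over to simultaneous representations. We need no assumption on the number of graphs or on the way in which they intersect.

\begin{corollary}\label{cor:sim}
Let $G_1,\dots,G_k$ be PTP graphs whose numbers of vertices sum to $n$, and suppose that $s$ vertices belong to more than one of them. Whether the graphs have simultaneous rectangular duals can be decided in $f'(s)\cdot n^2$ time for a computable function $f'$, with no RELs given.
\end{corollary}
\begin{proof}
After a common reparametrization, the rectangles of the shared vertices have their coordinates in $\{1,\dots,2s\}$. We try all of the at most $(2s)^{4s}$ choices. For each choice and each $G_i$, we check that the rectangles of the shared vertices of $G_i$ form a partial rectangular dual, and we apply Theorem~\ref{thm:fpt}.
\end{proof}

\section{NP-Completeness}\label{sec:hard}

In this section, we prove Theorem~\ref{thm:hard}. The reduction exploits that a horizontal and a vertical wall of a rectangular dual cannot cross. Where they meet, exactly one of them has to step aside, and the graph determines the direction of this step. The two options differ by an elementary flip in the lattice of RELs~\cite{Fus09,EMSV12}. By fixing both ends of a wall, we force its steps to have a prescribed sum.

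We reduce from \textsc{Planar Monotone Rectilinear 3-Sat}, which de Berg and Khosravi~\cite{dBK12} proved NP-complete. An instance is a formula $\Phi$ in conjunctive normal form in which each clause has at most three literals, either all positive or all negative. It comes with a planar drawing of the variable--clause incidence graph in which the variables lie on a horizontal line, the positive clauses and their edges lie above this line, and the negative clauses and their edges lie below it. We may assume that every variable occurs both positively and negatively. Otherwise, we delete it together with its clauses and repeat.

\paragraph{An orientation problem.}
Let $A$ be the graph that has a vertex for each literal, for each clause, and for each occurrence of a literal in a clause. Its edges have signs. The two literals of a variable are joined by a positive edge. Each occurrence is joined to its literal by a negative edge and to its clause by a positive edge.

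The graph $A$ is planar, since it arises from the given drawing by splitting each variable into an upper and a lower vertex and subdividing edges. It is also bipartite: one class consists of the positive literals, the positive clauses, and the occurrences of negative literals. We call an orientation of $A$ \emph{good} if every clause has an incoming edge and every other vertex has either no incoming edge or incoming edges of both signs.

\begin{lemma}\label{lem:orient}
The formula $\Phi$ is satisfiable if and only if $A$ has a good orientation.
\end{lemma}
\begin{proof}
Given a satisfying assignment, direct the edge of each variable toward its true literal. At an occurrence of a true literal, direct both edges outward. At an occurrence of a false literal, direct both edges inward. This orientation is good; here we use that every true literal has an occurrence.

Given a good orientation, declare the head of the edge of each variable to be true. Every clause receives an edge from some occurrence $o$. Then $o$ has no positive incoming edge and thus no incoming edge at all. So its literal receives a negative edge and therefore also its only positive edge. This literal is true.
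\end{proof}

\paragraph{Segments and offsets.}
Every planar bipartite graph is the intersection graph of a set of horizontal and vertical segments in which parallel segments are disjoint, and such a set can be computed in polynomial time~\cite{HNZ91,FOP95}. Take such segments for $A$. Replace their coordinates by their ranks, multiply by $120$, and prolong every segment by $40$ at both ends. Now all coordinates are multiples of $40$. The segments of adjacent vertices cross in a point interior to both, and all other pairs of segments are disjoint. Each crossing inherits the sign of its edge.

The crossings cut every segment into at least two \emph{arms}, which we order from left to right or from bottom to top. An \emph{offset vector} $t$ assigns a number in $(-1,1)$ to every arm. At a crossing, we write $\tW,\tS,\tE,\tN$ for the offsets of the four incident arms. The \emph{jump} of the horizontal segment at this crossing is $\tE-\tW$, and that of the vertical segment is $\tN-\tS$. We call $t$
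\begin{itemize}
\item \emph{admissible} if, at every crossing, exactly one of the two jumps is nonzero and this jump has the sign of the crossing;
\item \emph{anchored} if the first arm of every segment has offset $0$ and the last arm has offset $1/2$ for the segments of clauses and $0$ for all others.
\end{itemize}

\begin{lemma}\label{lem:offset}
The graph $A$ has a good orientation if and only if some offset vector is both admissible and anchored.
\end{lemma}
\begin{proof}
Given such a vector, direct each edge of $A$ toward the segment that has the nonzero jump at the corresponding crossing. The jumps of a clause sum to $1/2$, so one of them is nonzero. The jumps of any other segment sum to $0$, so either all of them vanish or both signs occur.

Conversely, take a good orientation. Start every segment with offset $0$. If its vertex has $k^+$ positive and $k^-$ negative incoming edges, let it jump by $1/(2k^+)$ at each of the former, by $-1/(2k^-)$ at each of the latter, and by $0$ elsewhere. All offsets lie in $[-1/2,1/2]$, and the vector is admissible. It is anchored because the orientation is good and all edges at a clause are positive.
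\end{proof}

\paragraph{The instance.}
For every admissible vector $t$, we define a tiling $\T(t)$. Let $F$ be the Minkowski sum of the union of all segments and the square $[-1,1]^2$. It consists of a $2\times2$ \emph{square} around each crossing and a \emph{corridor} of width~2 along each arm. Let $B$ be the bounding box of $F$, enlarged by $2$ on every side.

We tile the closure of $B\setminus F$ like a brick wall. First we cut it along all lines with an odd y-coordinate. Then we cut the row between $y=2k-1$ and $y=2k+1$ at all $x\equiv2\pmod5$ if $k$ is even, and at all $x\equiv3\pmod5$ if $k$ is odd. Since the horizontal sides of $F$ have odd y-coordinates, the resulting parts are rectangles. We call them \emph{bricks}. The vertical sides of $F$ lie at $x\equiv\pm1\pmod 5$, and there is no cut at $x\equiv-1,0,1\pmod5$. Hence every dead end of a corridor is covered by a single brick, and only two bricks meet at a convex corner of $F$. As the cuts are staggered, no four bricks share a point.

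Next we tile $F$; see Fig.~\ref{fig:crossing}. We split each corridor lengthwise into two \emph{halves}, along the line of its arm shifted upward or to the right by the offset of the arm. We split each square into four \emph{quarters}. In coordinates centered at the crossing, these are
\begin{equation}\label{eq:quarters}
\begin{aligned}
\NW&=[-1,\tN]\times[\tW,1], &\qquad \NE&=[\tN,1]\times[\tE,1],\\
\SW&=[-1,\tS]\times[-1,\tW], &\qquad \SE&=[\tS,1]\times[-1,\tE].
\end{aligned}
\end{equation}
They tile the square because $\tN=\tS$ or $\tE=\tW$. We merge $\NE$ with the upper half of the eastern corridor, $\NW$ with the left half of the northern corridor, $\SW$ with the lower half of the western corridor, and $\SE$ with the right half of the southern corridor. Each half is merged with at most one quarter. We call the resulting rectangles in $F$ \emph{lanes}, so that every arm has two lanes, and we name a lane after its quarter if it has one. A lane without a quarter is a \emph{pin}. The first and the last arm of each segment have one pin each, and the other arms have none.

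\begin{figure}[tb]
\centering
\newcommand{\crossing}[4]{%
\fill[black!25] (-3.2,-3.2) rectangle (3.2,3.2);
\filldraw[fill=white] (1,-1) rectangle (3.2,#3);
\filldraw[fill=white] (#1,1) rectangle (1,3.2);
\filldraw[fill=white] (-3.2,#4) rectangle (-1,1);
\filldraw[fill=white] (-1,-3.2) rectangle (#2,-1);
\filldraw[fill=yellow!30] (#1,#3) rectangle (3.2,1);
\filldraw[fill=blue!15] (-1,#4) rectangle (#1,3.2);
\filldraw[fill=yellow!30] (-3.2,-1) rectangle (#2,#4);
\filldraw[fill=blue!15] (#2,-3.2) rectangle (1,#3);
\node at (2,{(#3+1)/2}) {\scriptsize$\NE$};
\node at ({(#1-1)/2},2) {\scriptsize$\NW$};
\node at (-2,{(#4-1)/2}) {\scriptsize$\SW$};
\node at ({(#2+1)/2},-2) {\scriptsize$\SE$};}
\begin{tikzpicture}[scale=0.62]
\begin{scope}
\crossing{0.35}{-0.35}{0}{0}
\draw[line width=2pt] (-0.35,0) -- (0.35,0);
\node at (-3.8,2.9) {(a)};
\end{scope}
\begin{scope}[xshift=9cm]
\crossing{0}{0}{0.35}{-0.35}
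\draw[line width=2pt] (0,-0.35) -- (0,0.35);
\node at (-3.8,2.9) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The eight lanes at a positive crossing, where (a)~the vertical or (b)~the horizontal segment jumps. The gray area is filled with bricks. The diagonal contact is bold.}
\label{fig:crossing}
\end{figure}

Let $\T(t)$ consist of the lanes, the bricks, and a frame around $B$.

\begin{lemma}\label{lem:graph}
For every admissible $t$, the tiling $\T(t)$ is a rectangular dual. Its contact graph $G$ does not depend on $t$, and neither do the labels of the inner edges outside a certain matching.
\end{lemma}
\begin{proof}
Consider a crossing. By~\eqref{eq:quarters}, the pairs $\NW,\NE$ and $\SW,\SE$ have vertical contacts, and the pairs $\SW,\NW$ and $\SE,\NE$ have horizontal contacts. Of the two remaining pairs, only $\NW,\SE$ touch if the crossing is positive, and only $\NE,\SW$ touch if it is negative. We call this contact the \emph{diagonal} of the crossing. The diagonals form a matching because no lane has two quarters.

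Along the top side of the square, $\NE$ touches the right lane of the northern arm, and the other three sides are symmetric. Inside a corridor, its two lanes touch. The part of the boundary of $F$ that belongs to a given lane depends on $t$ only at a dead end, where a single brick touches both lanes. Thus all contacts are independent of $t$, and so are all their orientations except those of the diagonals.

No point of a square lies in four rectangles, since exactly one jump is nonzero and since at most three rectangles meet at any point of the boundary of the square. For all other points, this follows from the properties of the bricks noted above.
\end{proof}

An admissible vector always exists, since we can let the vertical segments make all jumps and choose these jumps small. So $G$ is well defined and is a PTP graph. Let $\P$ consist of the frame, the bricks, and the pins, where each pin is placed according to the offset that an anchored vector prescribes for its arm. Pins do not touch each other, and their contacts with bricks do not depend on the offsets. Hence $\P$ is a partial rectangular dual of $G$. The side lengths of $B$ are linear in the size of $\Phi$, so $G$ and $\P$ can be computed in polynomial time.

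If $t$ is admissible and anchored, then $\T(t)$ extends $\P$. For the converse, we make no assumption about the REL of the extension.

\begin{lemma}\label{lem:sound}
If $\P$ has an extension $\R$, then some offset vector is both admissible and anchored.
\end{lemma}
\begin{proof}
Consider a horizontal arm with upper lane $v$ and lower lane $v'$. Let $(x_0,y_0)$ be the point of the arm at distance $20$ from its left end. The point $z=(x_0,y_0+1)$ lies in exactly one brick, namely in the relative interior of its bottom side. This brick has width at most $5$, so $v$ is the only lane adjacent to it in $G$. Any other rectangle of $\R$ that contains $z$ touches the brick and is neither a brick nor part of the frame. Hence it is $\R(v)$. It follows that the top side of $\R(v)$ contains $z$ in its relative interior. Likewise, the bottom side of $\R(v')$ contains $(x_0,y_0-1)$ in its relative interior.

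The x-ranges of $\R(v)$ and $\R(v')$ thus overlap around $x_0$, and the two rectangles touch because $vv'$ is an edge. So their y-ranges are $[y_0+\tau,y_0+1]$ and $[y_0-1,y_0+\tau]$ for some $\tau\in(-1,1)$. We take $\tau$ as the offset of the arm, and we treat the vertical arms symmetrically. The resulting vector $t$ is anchored because the pins are fixed.

Now consider a crossing, in coordinates centered at it. We know that $\R(\NE)$ has y-range $[\tE,1]$ and extends to the right beyond $x=1$, that $\R(\NW)$ has x-range $[-1,\tN]$ and extends upward beyond $y=1$, and that $\R(\SW)$ has y-range $[-1,\tW]$. Since $\R(\NW)$ touches $\R(\SW)$, its y-range contains $[\tW,1]$. So the y-ranges of $\R(\NW)$ and $\R(\NE)$ overlap in an interval of positive length. As these two rectangles touch and have disjoint interiors, the left side of $\R(\NE)$ lies at $x=\tN$. By rotational symmetry, the rectangles of all four lanes $\NE,\NW,\SW,\SE$ intersect the square exactly in the sets given by~\eqref{eq:quarters}.

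If the crossing is positive, then $\R(\NW)$ and $\R(\SE)$ intersect. Hence $\tS\le\tN$ and $\tW\le\tE$, and the intersection is $[\tS,\tN]\times[\tW,\tE]$. The two inequalities are not both strict, since the interiors are disjoint. They are not both equalities, since otherwise four rectangles would share a point. So one jump is positive and the other is zero. If the crossing is negative, the same argument applies to $\R(\NE)\cap\R(\SW)=[\tN,\tS]\times[\tE,\tW]$. Thus $t$ is admissible.
\end{proof}

Putting the four lemmas together yields our second main result.

\restate{thm:hard}{\thmhard}
\begin{proof}
As a certificate, we use a rectangular dual with coordinates in $\{1,\dots,2n\}$ in which the coordinates of the fixed vertices are ordered as in $\P$, including ties. A reparametrization turns such a dual into an extension, and vice versa. Hence both versions of the problem are in NP.

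By Lemmas~\ref{lem:orient}--\ref{lem:sound}, the formula $\Phi$ is satisfiable if and only if $\P$ has an extension. In that case, there is an extension of the form $\T(t)$. By Lemma~\ref{lem:graph}, the answer therefore does not change if we prescribe, for all inner edges except the diagonals, the labels that they have in the tilings $\T(t)$.
\end{proof}

\section{Concluding Remarks}

We have determined the complexity of extending a partial rectangular dual when the contact orientations are not part of the input. The problem is NP-complete in general and can be decided in quadratic time for every constant number of fixed rectangles. When a complete REL is available, the linear-time algorithms of~\cite{CKKRW21,CFKKRW22} remain the method of choice. Theorem~\ref{thm:hard} shows that, unless $\mathrm{P}=\mathrm{NP}$, they have no polynomial-time generalization to partial RELs, although partial RELs alone are tractable~\cite{EMSV12}.

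Our algorithm inherits its dependence on $h$ from a general theorem about disjoint paths and is not meant to be practical. A direct search for nets might give linear time and a moderate function $f$. Two further questions concern the limits of our reduction. It uses fixed sides that lie on a common line without touching, and the region that it leaves uncovered has holes. Does the problem stay hard if the fixed rectangles are in general position, or if the uncovered region is a simple polygon? Finally, Corollary~\ref{cor:sim} leaves open the complexity of the simultaneous representation problem without RELs when many vertices are shared.

\end{document}
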